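\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz,graphicx,indentfirst}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\aaa{\alpha}
\newcommand\bbb{\beta}
\newcommand\ccc{\gamma}
\newcommand\ddd{\delta}
\newcommand\eps{\varepsilon}
\newcommand\qj{\mathbf{j}}
\newcommand\I{\mathrm{I}}
\newcommand\II{\mathrm{II}}
\newcommand{\thin}{\hspace{0.1em}\rule{0.7pt}{0.8em}\hspace{0.1em}}
\newcommand{\thick}{\hspace{0.1em}\rule{1.5pt}{0.8em}\hspace{0.1em}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Tilings of the sphere by congruent $a^3b$-quadrilaterals with general angles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

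\begin{abstract}
The edge-to-edge tilings of the sphere by congruent $a^3b$-quadrilaterals with some irrational angle are known to be the $2$-layer earth map tilings, their flip modifications, and five sporadic tilings. We give a short self-contained proof. An irrational angle assigns weights to the four angles that cancel at every vertex. Averaging a few linear forms over the vertices then determines the possible vertices, with no enumeration of pairs of low degree vertices. All the trigonometry comes from one identity of unit quaternions.

\medskip
{\it Keywords}: spherical tiling, quadrilateral, classification, earth map tiling, irrational angle.

{\it 2020 MR Subject Classification} 52C20, 05B45
\end{abstract}

\section{Introduction}

A quadrilateral that tiles the sphere edge-to-edge has edge combination $a^2bc$, $a^2b^2$, $a^3b$ or $a^4$. Sakano and Akama \cite{sa} settled $a^2b^2$ and $a^4$. Liao, Qian, Wang and Xu settled $a^2bc$ in \cite{lqwx1} and $a^3b$ with some irrational angle in \cite{lqwx3}, while Liao and Wang \cite{lw} settled $a^3b$ with rational angles. Cheung, Luk and Yan \cite{cly} obtained the whole classification by a different method, and Cheung and Luk \cite{cl} gave a Diophantine treatment of $a^3b$. This paper gives a simpler proof of the main theorem of \cite{lqwx3}.

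The tile is the simple spherical quadrilateral $ABCD$ in Fig.\,\ref{quad}, with $AB=BC=CD=a$ and $DA=b\ne a$. It need not be convex, and an angle may be flat. An \emph{$a^3b$-tiling} is an edge-to-edge tiling of the unit sphere by $f$ copies of this tile, mirror images allowed, in which every vertex has degree at least $3$. Angles and lengths are given in units of $\pi$. Inside trigonometric and exponential functions a letter stands for the actual angle, and explicit constants carry their $\pi$. Tilings are identified up to congruence and up to the \emph{symmetry} $\aaa\leftrightarrow\ddd$, $\bbb\leftrightarrow\ccc$ of the notation.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=0.9,font=\small]
\draw (0,-0.4)--(0,1.4)--(1.8,1.4)--(1.8,-0.4);
\draw[line width=1.5pt] (0,-0.4)--(1.8,-0.4);
\node at (0.3,-0.1){$\aaa$};\node at (0.3,1.1){$\bbb$};
\node at (1.5,1.1){$\ccc$};\node at (1.5,-0.1){$\ddd$};
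\node at (-0.2,-0.6){$A$};\node at (-0.2,1.6){$B$};
\node at (2,1.6){$C$};\node at (2,-0.6){$D$};
\node at (-0.2,0.5){$a$};\node at (0.9,1.6){$a$};
\node at (2,0.5){$a$};\node at (0.9,-0.7){$b$};
\begin{scope}[xshift=4.5cm]
\fill[gray!25] (0,2)--(0,1)--(1,0)--(1,-1)--(3,-1)--(3,0)--(2,1)--(2,2)--cycle;
\foreach \x in {0,2,4,6} {\draw (\x,2)--(\x,1)--(\x+1,0)--(\x+1,-1);}
\foreach \x in {0,2,4}{
\begin{scope}[xshift=\x cm]
\draw[line width=1.5pt] (1,0)--(2,1);
\node at (1,1.8){$\ccc$};\node at (0.25,1.15){$\bbb$};
\node at (1,0.35){$\aaa$};\node at (1.75,1.15){$\ddd$};
\node at (1.25,-0.15){$\ddd$};\node at (2,0.65){$\aaa$};
\node at (2.75,-0.15){$\bbb$};\node at (2,-0.8){$\ccc$};
\end{scope}}
\node at (7.8,0.5){$\cdots$};
\end{scope}
\end{tikzpicture}
\caption{The tile, and the $2$-layer earth map tiling with one time zone shaded. The upper vertical edges meet at one vertex and the lower ones at another.}
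\label{quad}
\end{figure}

\begin{theorem*}[\cite{lqwx3}]
Every $a^3b$-tiling with some irrational angle is one of the following, and all the tilings listed exist.
\begin{enumerate}
\item The five sporadic tilings in Table \ref{tab1}. Each has a unique quadrilateral, and its angle $\aaa$ is irrational.
\item For each even $f\ge6$, the $2$-layer earth map tilings $T(f\aaa\bbb\ddd,2\ccc^{f/2})$ by the $1$-parameter family of quadrilaterals in Table \ref{tab2}, and, when $f\ge 8$ and $\bbb$ is an integer multiple of $\ccc$, their flip modifications in Table \ref{tab3}.
\end{enumerate}
\end{theorem*}

The statement in \cite{lqwx3} also quotes the following result of \cite{lw}: the quadrilaterals in Table \ref{tab2} with four rational angles are exactly the $12$ sporadic ones and the $3$ infinite sequences with earth map tilings in \cite[Tables 1 and 2]{lw}. This identifies the rational members of the families and plays no part in the proof.

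\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.6}
\resizebox{\textwidth}{!}{
\begin{tabular}{c|c|c|c|c|c|c|c}
No.&$f$&all vertices&$(\aaa,\bbb,\ccc,\ddd)$&$4\sin^2\aaa$&$\aaa\approx$&$\cos a$&$\cos b$\\ \hline
1&12&$6\aaa^2\bbb,\,6\bbb\ccc\ddd^2,\,2\ccc^3$&$(\aaa,2-2\aaa,\frac23,\aaa-\frac13)$&$\frac32$&$0.790$&$\frac{2\sqrt5-3}{3}$&$3\sqrt5-6$\\
2&16&$8\aaa^2\bbb,\,8\bbb\ccc\ddd^2,\,2\ccc^4$&$(\aaa,2-2\aaa,\frac12,\aaa-\frac14)$&$\frac{5-\sqrt2-\sqrt5+\sqrt{10}}{3}$&$0.790$&$\frac{\sqrt{10}+\sqrt5-\sqrt2-3}{2}$&$3\sqrt{10}+4\sqrt5-6\sqrt2-9$\\
3&16&$8\bbb\ddd^2,\,8\aaa^2\ccc^2,\,2\bbb^4$&$(\aaa,\frac12,1-\aaa,\frac34)$&$1+2\sqrt2$&$0.566$&$(1+2\sqrt2)^{-1/2}$&$7(1+2\sqrt2)^{-3/2}$\\
4&16&$8\bbb\ccc^2,\,6\aaa^2\ddd^2,\,4\aaa\bbb^2\ddd$&$(\aaa,\frac12,\frac34,1-\aaa)$&$\frac{40+16\sqrt2}{17}$&$0.591$&$\frac{1}{\sqrt2}$&$\frac{2\sqrt2-1}{4}$\\
5&24&$8\bbb^3,\,12\aaa^2\ccc^2,\,6\ddd^4$&$(\aaa,\frac23,1-\aaa,\frac12)$&$\frac{8+2\sqrt3}{3}$&$0.432$&$\sqrt{\frac{2+\sqrt3}{4+\sqrt3}}$&$\sqrt{\frac{2}{4+\sqrt3}}$\\ \hline
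\end{tabular}}
\caption{The sporadic tilings.}\label{tab1}
\end{table}

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c}\hline
$f=6$: $\bbb\in(\frac13,\frac32)\setminus\{\frac23\}$;\qquad $f\ge8$: $\bbb\in(\frac12,\frac32)\setminus\{1-\frac2f\}$\\ \hline
$\ccc=\frac4f$,\quad $\ddd=2-\aaa-\bbb$,\quad $\cos a=-\frac{\cos\bbb}{1-\cos\bbb}$,\quad
$\cos\frac b2\sin\frac\bbb2=\cos\frac a2\sin\frac{\bbb+\ccc}2$\\
$\aaa=\arg\bigl(\cos\frac\ccc2-(1-2\cos\bbb)\cot\frac\bbb2\sin\frac\ccc2-2i\cos\bbb\sin\frac\ccc2\bigr)$\\ \hline
\end{tabular}
\caption{The quadrilaterals of the $2$-layer earth map tilings.}\label{tab2}
\end{table}

\begin{table}[htp]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c}\hline
\multicolumn{2}{c}{$\aaa+\ddd=m\ccc$,\quad $\frac f8<m<\frac{3f}8$,\quad $m\ne\frac{f+2}4$,\quad $l=\min\{m,\frac f2-m\}$}\\
\multicolumn{2}{c}{$h\in\{1,2,3\}$ flips,\quad $r=\frac f2-hl\ge0$}\\ \hline
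vertices if $\bbb\ge1$&$(f-2h)\,\aaa\bbb\ddd,\ \ 2h\,\bbb\ccc^l,\ \ 2\,\aaa^h\ccc^r\ddd^h$\\
vertices if $\bbb<1$&$(f-2h)\,\aaa\bbb\ddd,\ \ 2h\,\aaa\ccc^l\ddd,\ \ 2\,\bbb^h\ccc^r$\\ \hline
number of tilings for $h=1,2,3$&$1$,\quad $\lfloor\frac r2\rfloor+1$,\quad $\lfloor\frac r2\rfloor+1+\langle\frac{r^2}{12}\rangle$\\ \hline
\end{tabular}
\caption{The flip modifications. Here $\langle x\rangle$ is the integer nearest to $x$.}\label{tab3}
\end{table}

The proof in \cite{lqwx3} chooses two vertex types of low degree, derives a linear relation satisfied by all other vertices, and examines the consequences. Apart from the earth map tilings it goes through $35$ such pairs. It also relies on a number of geometric lemmas from earlier papers and, in one case, on the plotted graph of a function. The proof in \cite{cl} finds the vertex combinations by solving systems of linear Diophantine equations and inequalities. The proof in \cite{cly} treats rational and irrational angles together and so does not exploit irrationality.

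We start from the linear relation and leave its coefficients unknown. Since there are $f+2$ vertices and only $f$ copies of each angle, averaging produces vertices that determine the coefficients. The cases are then whether none, one or two of the coefficients vanish. All flip modifications are found by one argument, and one golden ratio inequality bounds the three infinite sequences of candidates that remain.

Several ingredients are borrowed, although we prove each of them. The linear relation is a form of the Irrational Angle Lemma of \cite{lqwx3}, which uses Rao's vector description of vertices \cite{rao}; see also \cite{cl}. Obtaining such relations from a $\mathbb Q$-linear map is a standard device in the tradition of Dehn \cite{dehn}. The Parity Lemma, the adjacent angle deduction, and the comparison of $\aaa-\ddd$ with $\ccc-\bbb$ are due to Wang and Yan \cite{wy1,wy2}. Global counting of angles is a main tool of \cite{cly}. Equation \eqref{cool} is due to Coolsaet \cite{co} for convex tiles; its extension to other tiles and its use for existence are in \cite{cly}.

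\subsubsection*{Outline of the paper}
Section \ref{basic} collects the counting and the geometry. Section \ref{bal} treats tilings with equally many $\aaa$ and $\ddd$ at every vertex, which gives the earth map tilings, their flips, and No.\,4. Section \ref{unbal} treats all other tilings and gives Nos.\,1, 2, 3, 5. Section \ref{concl} verifies that the sporadic tilings exist and completes the proof.

\section{Basic Facts}\label{basic}

We write a vertex as $\aaa^{n_\aaa}\bbb^{n_\bbb}\ccc^{n_\ccc}\ddd^{n_\ddd}$, where the exponents count labelled corners, even if two angles happen to have the same value. The notation $\bbb\ccc\cdots$ means a vertex containing at least $\bbb$ and $\ccc$. Its \emph{remainder} consists of the other corners.

Euler's formula gives $f+2$ vertices. Each has angle sum $2$, and each angle appears $f$ times, so
\begin{equation}\label{sum}
\aaa+\bbb+\ccc+\ddd=2+\tfrac4f .
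\end{equation}
Hence no vertex contains all four angles. The $b$-edges pair up the tiles, so $f$ is even, and $4f\ge3(f+2)$ gives $f\ge6$. Also, if some vertex has $n_x>n_y$ for two angles $x,y$, then another has $n_x<n_y$.

\begin{lemma}[Parity Lemma]\label{parity}
At every vertex, $n_\aaa+n_\ddd$ is even.
\end{lemma}

\begin{proof}
It is twice the number of $b$-edges at the vertex.
\end{proof}

\begin{lemma}[Averaging Lemma]\label{average}
Let $L$ be a linear form in $n_\aaa,n_\bbb,n_\ccc,n_\ddd$ whose coefficients are integers, of any sign, with sum $c>0$. Then some vertex has $L\le c-1$. In particular, some vertex has degree $3$, and for any two angles $x,y$ some vertex has $n_x+n_y\le1$.
\end{lemma}

\begin{proof}
The sum of $L$ over the $f+2$ vertices is $cf<c(f+2)$.
\end{proof}

\begin{lemma}[Weight Lemma]\label{weight}
If some angle is irrational, then the four angles can be given rational weights, not all zero, whose sum is zero in the tile and at every vertex. Angles of equal value have equal weight.
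\end{lemma}

\begin{proof}
Apply to the angles a $\mathbb Q$-linear map to $\mathbb Q$ that vanishes on $1$ but not on the irrational angle. The sums in question are the images of $2+\frac4f$ and $2$.
\end{proof}

Each corner of a tile has two sides. A side is \emph{$x$-ended} if the corner of the same tile at its other end is $x$. If an $x$-ended side is glued to a $y$-ended side, then $xy\cdots$ is a vertex. We write $x\thin y$ and $x\thick y$ for corners sharing an $a$-edge and a $b$-edge, respectively.

\begin{lemma}\label{aad}
If $\aaa^2\bbb$ or $\ccc\ddd^2$ is a vertex, then so is $\bbb\ccc\cdots$. If $\bbb\ddd^2$ is a vertex, then so is $\aaa\ccc\cdots$. If $\ccc^3$ is a vertex, then so is $\bbb\ddd\cdots$.
\end{lemma}

\begin{proof}
The sides of $\bbb$ are $\aaa$-ended and $\ccc$-ended. At $\aaa^2\bbb$ both are glued to $\bbb$-ended sides, and at $\bbb\ddd^2$ both are glued to $\ccc$-ended sides. The case $\ccc\ddd^2$ is symmetric to $\aaa^2\bbb$. At $\ccc^3$ the three $\bbb$-ended sides cannot be glued in pairs, so one of them meets a $\ddd$-ended side.
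\end{proof}

\begin{lemma}\label{glue}
Suppose $f$ copies of a tile satisfying \eqref{sum} are glued edge-to-edge into a closed connected surface with angle sum $2$ at every vertex. Then the surface is isometric to the unit sphere, and every local isometry from it to the unit sphere is bijective.
\end{lemma}

\begin{proof}
The surface has constant curvature $1$, so the unit sphere covers it, and the two have the same area. A local isometry from it to the sphere is a covering of a simply connected space.
\end{proof}

We turn to the geometry. For a simple quadrilateral we have $0<b<2$, and $0<a<1$ because otherwise $AB$ and $BC$ meet again at the antipode of $B$. Put
\[
K=4\sin\tfrac\bbb2\sin\tfrac\ccc2,\qquad \sigma=\tfrac{\aaa+\ddd}2,\qquad d=\tfrac{\aaa-\ddd}2 .
\]

\begin{lemma}\label{geometry}
A simple quadrilateral with edges $a,a,a,b$ and angle sum \eqref{sum} satisfies
\begin{align}
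\cos\tfrac b2\;e^{i\sigma}&=-\cos\tfrac a2\,\bigl(e^{-i(\bbb+\ccc)/2}+K\sin^2\tfrac a2\bigr),\label{A}\\
\sin\tfrac b2\;e^{id}&=\sin\tfrac a2\,\bigl(K\cos^2\tfrac a2-e^{i(\bbb-\ccc)/2}\bigr).\label{B}
\end{align}
Consequently
\begin{gather}
\cos\tfrac b2\sin\sigma=\cos\tfrac a2\sin\tfrac{\bbb+\ccc}2,\qquad
\sin\tfrac b2\sin d=\sin\tfrac a2\sin\tfrac{\ccc-\bbb}2,\label{im}\\
K\sin^2\tfrac a2\,\sin\sigma=\sin\tfrac{2\pi}f,\label{area}\\
\sin(\aaa-\tfrac\ccc2)\sin\tfrac\bbb2=\sin(\ddd-\tfrac\bbb2)\sin\tfrac\ccc2.\label{cool}
\end{gather}
In particular, $\aaa-\ddd$ and $\ccc-\bbb$ have the same sign.
\end{lemma}

\begin{proof}
Carry an orthonormal frame around the boundary, with the tile on the left. In unit quaternions, turning left by $\theta$ is multiplication by $e^{i\theta/2}$, and advancing by $\ell$ is multiplication by $e^{\qj\ell/2}$. Project stereographically from a point outside the tile. By the theorem of turning tangents, our frame makes one full turn relative to the coordinate frame, which extends over the tile. So the loop of frames is not contractible in $SO(3)$, and the total product is $-1$. Writing $u_x=ie^{-ix/2}$ for the turn at the angle $x$, and $c=\cos\frac a2$, $s=\sin\frac a2$, we get
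\begin{equation}\label{quat}
u_\aaa\,(c+s\qj)\,u_\bbb\,(c+s\qj)\,u_\ccc\,(c+s\qj)\,u_\ddd=-\cos\tfrac b2+\qj\sin\tfrac b2 .
\end{equation}
We have $\qj z=\bar z\qj$ for $z\in\mathbb C$, and $(u_\bbb+\bar u_\bbb)(u_\ccc+\bar u_\ccc)=K$. Therefore the product of the five middle factors is
\[
c\,(u_\bbb u_\ccc-Ks^2)+s\,(Kc^2-\bar u_\bbb u_\ccc)\,\qj .
\]
The two outer factors multiply the first term by $u_\aaa u_\ddd=-e^{-i\sigma}$ and the coefficient of $\qj$ by $u_\aaa\bar u_\ddd=e^{-id}$. Thus \eqref{quat} is equivalent to \eqref{A} and \eqref{B}.

The imaginary parts of \eqref{A} and \eqref{B} are \eqref{im}, which gives the claim about signs. The right sides of \eqref{A} and \eqref{B} are real multiples of $e^{i\sigma}$ and $e^{id}$ exactly when
\[
E_1=Ks^2\sin\sigma+\sin(\sigma+\tfrac{\bbb+\ccc}2),\qquad
E_2=Kc^2\sin d+\sin(\tfrac{\bbb-\ccc}2-d)
\]
vanish, respectively. By \eqref{sum}, $E_1=0$ is \eqref{area}. The addition formulas give
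\begin{equation}\label{elim}
E_1\sin d+E_2\sin\sigma=\sin(\aaa-\tfrac\ccc2)\sin\tfrac\bbb2-\sin(\ddd-\tfrac\bbb2)\sin\tfrac\ccc2,
\end{equation}
and \eqref{cool} follows.
\end{proof}

Note that the squared moduli of the right sides of \eqref{A} and \eqref{B} always add up to $1$, since the left side of \eqref{quat} is a unit quaternion.

\begin{lemma}\label{exist}
Suppose $a\in(0,1)$, $b\in(0,2)$ and $\aaa,\bbb,\ccc,\ddd\in(0,2)$ satisfy \eqref{A} and \eqref{B}. Suppose at most one angle is $\ge1$, and $b<1$ or $\bbb>1$. Then a simple quadrilateral with these data exists.
\end{lemma}

\begin{proof}
By \eqref{quat}, the path $ABCDA$ with these lengths and angles closes up. If an edge of length $\ell$ makes the angle $x$ with an adjacent edge, then its far end has height $\sin\ell\sin x$ over the plane of that adjacent edge, counted positive on the left.

Suppose $b<1$. Then adjacent edges meet only at their common vertex. Of two opposite edges, one has both its angles $<1$, so the other lies strictly on its left. Hence the path is simple.

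Suppose $b\ge1$. Then $\bbb>1$ and $\aaa,\ddd<1$, so the path $ABCD$ lies strictly on the left of $DA$, except for its two distinct ends. Moreover $C$ is strictly on the right of $AB$, and $D$ is not on its left. So $CD$ could meet $AB$ only at $D$, which is not on $AB$.
\end{proof}

\begin{lemma}\label{asym}
In an $a^3b$-tiling with some irrational angle, $\aaa\ne\ddd$ and $\bbb\ne\ccc$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}, each equality implies the other. The weights are then $w,-w,-w,w$ with $w\neq0$, and they cannot cancel at a vertex of degree $3$.
\end{proof}

\section{Tilings with equally many $\aaa$ and $\ddd$ at every vertex}\label{bal}

We call such tilings \emph{balanced}. We put $\xi=\aaa+\ddd$, and write $\xi$ also for the factor $\aaa\ddd$ of a vertex. Every vertex of a balanced tiling is a product of at most two of $\xi,\bbb,\ccc$, with multiplicities. By \eqref{sum}, $\xi+\bbb=2$ is equivalent to $\ccc=\frac4f$.

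\begin{proposition}\label{family}
For even $f\ge6$, the simple $a^3b$-quadrilaterals with $\xi+\bbb=2$ and $\ccc=\frac4f$ are exactly those in Table \ref{tab2}.
\end{proposition}

\begin{proof}
Here $e^{i\sigma}=-e^{-i\bbb/2}$, and \eqref{area} becomes $2\sin\frac a2\sin\frac\bbb2=1$. This is the formula for $a$, and it requires $\frac13<\bbb<\frac53$. Then \eqref{im} gives the formula for $b$. The bracket in \eqref{B} becomes
\[
W=(1-2\cos\bbb)\,\frac{\sin(\ccc/2)}{\sin(\bbb/2)}-e^{i(\bbb-\ccc)/2}.
\]
So $\aaa$ and $\ddd$ are the arguments of $Z=-e^{-i\bbb/2}W$ and $Z'=-e^{-i\bbb/2}\overline W$. The number $Z$ is the one displayed in Table \ref{tab2}, and
\[
\operatorname{Im}Z=-2\cos\bbb\sin\tfrac\ccc2,\qquad
\operatorname{Im}Z'=-2\sin\tfrac\bbb2\cos\tfrac{\bbb+\ccc}2 .
\]
Hence $\aaa<1$ if and only if $\frac12<\bbb<\frac32$, and $\ddd<1$ if and only if $\bbb+\ccc>1$. If $\bbb\ge\frac32$, then $\aaa\ge 1$. If $\bbb\le\frac12$ and $f\ge8$, then $\aaa,\ddd\ge1$. Both contradict $\aaa+\bbb+\ddd=2$. Finally, the formula for $b$ shows that $b=a$ exactly when $\bbb=1-\frac2f$.

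Conversely, take $\bbb$ as in Table \ref{tab2} and define $a$ as above. At least one of $Z,Z'$ has positive imaginary part, and both do if $\bbb\ge1$. Let $\aaa,\ddd\in(0,2]$ be their arguments. Then two of $\aaa,\bbb,\ddd$ are $<1$, so $\aaa+\bbb+\ddd<4$. This sum is an even integer, because $ZZ'=|W|^2e^{-i\bbb}$. So it is $2$. Now the right side of \eqref{A} is a real multiple of $e^{i\sigma}$ by \eqref{area}, and the right side of \eqref{B} is a positive multiple of $e^{id}$. Hence both equations hold for some $b\in(0,2)$. By \eqref{im}, $b<1$ unless $\bbb+\ccc\ge2$, in which case $\bbb>1$. Lemma \ref{exist} applies.
\end{proof}

\begin{remark}
With $c=\cot\frac\bbb2$ we have $\cos\frac b2=\frac12\sqrt{3-c^2}\,(\cos\frac\ccc2+c\sin\frac\ccc2)$. This increases on $-1\le c\le0$, starting from $\cos(\frac\pi4+\frac\ccc2)$, and it exceeds $\cos\frac\pi4\cos\frac\ccc2$ for $0<c<1$. So $b<\frac12+\frac4f$ whenever $\bbb>\frac12$. The other bounds and limits recorded in \cite[Table 2]{lqwx3} can be read off directly from Table \ref{tab2}.
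\end{remark}

\begin{proposition}\label{earth}
The balanced tilings with $\xi+\bbb=2$ are exactly the $2$-layer earth map tilings by the quadrilaterals in Table \ref{tab2} and their flip modifications in Table \ref{tab3}.
\end{proposition}

\begin{proof}
Put $(\lambda,\mu)=(\bbb,\xi)$ if $\bbb\ge1$, and $(\lambda,\mu)=(\xi,\bbb)$ if $\bbb<1$. No vertex contains $\lambda$ twice. So exactly $f$ vertices contain $\lambda$, and each of them is $\lambda\mu$ or $\lambda\ccc^l$, the latter only if $\mu=l\ccc$. The two remaining vertices consist of $\mu$ and $\ccc$, and we call them the \emph{poles}.

\subsubsection*{Every $b$-edge has $\aaa\thick\ddd$ at both ends}
Otherwise some $b$-edge joins $\aaa\thick\aaa$ at a vertex $X$ to $\ddd\thick\ddd$ at a vertex $Y$. Both vertices contain $\xi^2$, so $\lambda=\bbb$ and they are the poles. Since the tiling is balanced, $X$ also contains $\ddd\thick\ddd$, and this second $b$-edge must also end at $Y$. Two distinct arcs of the same length with the same ends have length $1$. So $b=1$, and \eqref{im} gives $\bbb+\ccc=2$. Then $\bbb\ccc^l$ is not a vertex, and all $f$ vertices containing $\bbb$ are $\aaa\bbb\ddd$. This leaves no $\aaa$ for $X$, a contradiction.

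Erase the $b$-edges. We get $\frac f2$ hexagons, the \emph{time zones}, with angles $\ccc,\lambda,\mu,\ccc,\lambda,\mu$ in cyclic order. In the rest of the proof, corners and sides are those of the hexagons.

\subsubsection*{Lunes and flips}
Call a hexagon with six $a$-edges and angles $\phi,\lambda,\mu,\phi,\lambda,\mu$ a \emph{lune}, and its two corners $\phi$ its \emph{tips}. Suppose the tips of two lunes are adjacent along an edge that is $\lambda$-ended in one and $\mu$-ended in the other. Since $\lambda+\mu=2$, the lunes share the next two edges as well, up to their other tips. We say that they \emph{zip}. Zipping $\frac f2$ time zones cyclically gives the earth map tiling.

If $\mu=l\ccc$, zipping $l$ time zones gives a \emph{band}, with angles $\mu,\lambda,\mu,\mu,\lambda,\mu$. Its boundary is symmetric under the reflection fixing the two corners $\lambda$ (Fig.\,\ref{flip}). Applying this reflection to a band in the earth map tiling is the \emph{flip modification}. The \emph{flipped band} is again a lune, whose tips are the two corners $\mu$ not made of $\ccc$'s.

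\begin{figure}[htp]
\centering
\begin{tikzpicture}[font=\small]
\foreach \x in {0,5}{
\begin{scope}[xshift=\x cm]
\draw (30:1.3)--(90:1.3)--(150:1.3)--(210:1.3)--(270:1.3)--(330:1.3)--cycle;
\node at (30:1){$\lambda$};\node at (210:1){$\lambda$};
\end{scope}}
\draw[dotted] (30:0.8)--(210:0.8) (30:1.3)--(30:1.8) (210:1.3)--(210:1.8);
\node at (90:0.95){$\ccc^l$};\node at (270:0.95){$\ccc^l$};
\node at (150:1){$\mu$};\node at (330:1){$\mu$};
\draw[->,line width=1pt] (2,0)--(3,0);
\begin{scope}[xshift=5cm]
\node at (90:1){$\mu$};\node at (270:1){$\mu$};
\node at (150:0.95){$\ccc^l$};\node at (330:0.95){$\ccc^l$};
\end{scope}
\end{tikzpicture}
\caption{A band and the flipped band, with tips at the top and bottom.}\label{flip}
\end{figure}

\subsubsection*{The tiling around a pole}
Each corner at a pole has exactly one $\lambda$-ended side, and two such sides are never glued together. A pole has as many edges as corners, so \emph{every edge at a pole has exactly one $\lambda$-ended side}.

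It follows that any two adjacent corners $\ccc$ belong to time zones that zip. Indeed, the two sides between them cannot both be $\lambda$-ended. If both were $\mu$-ended, the far end would be a pole, and this edge would have two $\ccc$-ended sides there. In particular, the $l$ time zones at a vertex $\lambda\ccc^l$ form a band.

Fix a pole $N$ and consider a corner $\mu$ at $N$. Its $\ccc$-ended side is glued to a $\lambda$-ended side. So the far end of this edge is $\lambda\ccc^l$, and our time zone is an outermost one in the band there. Hence our corner is the tip of a flipped band.

Thus every corner at $N$ is the tip of a time zone or of a flipped band, and consecutive ones zip. The tip angles add up to $2$. So these lunes contain $f$ tiles in total, and form a closed surface with angle sum $2$ at every vertex, mapped to the sphere by a local isometry. By Lemma \ref{glue}, they make up the whole tiling. This is the earth map tiling with $h\ge0$ disjoint bands flipped. Conversely, by Lemma \ref{glue}, every such arrangement tiles the sphere.

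\subsubsection*{Counting the flips}
For $f=6$, the conditions $\mu=l\ccc\le1$ force $\bbb=\frac23$, which is excluded, or $\bbb=\frac43$, for which a flip creates the vertex $\bbb\ccc$ of degree $2$. For $f\ge8$ we have $\frac12<\mu\le1$. So $l\ge2$, all vertices have degree $\ge3$, and $h\le3$. The vertices are those in Table \ref{tab3}.

The tiling is determined by the cyclic word in $\mu,\ccc$ at $N$, read in the direction of the $\lambda$-ended sides. The other pole carries the reversed word. So congruence classes correspond to words up to rotation and reversal. For $h\le3$, these correspond to the partitions of $r=\frac f2-hl$ into at most $h$ parts, the parts being the gaps between flipped bands. There are $\lfloor\frac r2\rfloor+1$ partitions into at most two parts and $\langle\frac{r^2}{12}\rangle$ into exactly three.
\end{proof}

\begin{proposition}\label{four}
A balanced tiling with some irrational angle, and with $\xi+\bbb\ne2$ and $\xi+\ccc\neq2$, has the vertices and angles of No.\,4. Up to congruence there is at most one such tiling.
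\end{proposition}

\begin{proof}
By the Averaging Lemma, some vertex has $n_\aaa+n_\bbb+n_\ccc\le2$. It is not $\xi\bbb$ or $\xi\ccc$, so it is $\xi^2$. Hence $\xi=1$, $\bbb+\ccc=1+\frac4f$, and $\bbb,\ccc\ne1$. A vertex of degree $3$ contains only $\bbb$ and $\ccc$, so up to symmetry it is $\ccc^3$ or $\bbb\ccc^2$.

\subsubsection*{Case $\ccc^3$}
Here $\bbb>\frac13$. The vertex $\bbb\ddd\cdots$ from Lemma \ref{aad} is therefore $\xi\bbb^2$, and $\bbb=\frac12$. Then $\ccc$ appears only at $\ccc^3$, so $\ccc$-ended sides are glued only to each other. But $\aaa\bbb^2\ddd$ has three $\ccc$-ended sides, a contradiction.

\subsubsection*{Case $\bbb\ccc^2$}
Some vertex $V$ has $n_\bbb>n_\ccc$. It is not $\xi\bbb$, so $n_\bbb\ge2$. Hence $\bbb<1$ and $\frac12<\ccc<1$. It follows that no vertex contains both $\xi$ and $\ccc$. Since $\bbb\ne\ccc$, it also follows that $\ccc^2\cdots=\bbb\ccc^2$.

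We claim that \emph{the $\ccc$-ended side of a corner $\bbb$ is never glued to another corner $\bbb$}. Otherwise, as $\aaa\ccc\cdots$ is not a vertex, two $\ccc$-ended sides are glued. The far end is then $\bbb\ccc^2$, with its two $\ccc$'s sharing their $\bbb$-ended sides. There the $\ccc$-ended side of $\bbb$ meets a $\ddd$-ended side, which gives the impossible vertex $\ccc\ddd\cdots$.

So no vertex has three consecutive $\bbb$'s. A vertex containing $\bbb^2$ is $\bbb^m$, $\bbb^m\ccc$ or $\xi\bbb^m$, and all its $\bbb$'s are consecutive. Thus $m=2$, and since $\bbb\neq\ccc$ the vertex is $\xi\bbb^2$. Applied to $V$, this gives $\bbb=\frac12$, $\ccc=\frac34$, $f=16$. The vertices are $\bbb\ccc^2$, $\aaa^2\ddd^2$, $\aaa\bbb^2\ddd$. Equation \eqref{cool} becomes $2\cot\aaa=\sqrt2-2$, which gives the angles of No.\,4, and then \eqref{area} and \eqref{im} determine $a$ and $b$.

\begin{figure}[htp]
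\centering
\begin{tikzpicture}[font=\small,scale=0.95]
\foreach \j in {0,...,5}{
\draw (90+60*\j:3.3)--(90+60*\j:1.5)--(150+60*\j:1.5);
\draw[line width=1.5pt] (90+60*\j:3.3)--(150+60*\j:3.3);
\node at (90+60*\j:3.65){$Q_{\j}$};
\node at (120+60*\j:2.1){$U_{\j}$};}
\draw[line width=1.5pt] (90:1.5)--(270:1.5);
\foreach \j in {0,...,5}{\node[fill=white,inner sep=0.5pt] at (90+60*\j:1.5){\scriptsize $P_{\j}$};}
\foreach \r in {0,180}{
\begin{scope}[rotate=\r]
\node at (103:1.05){$\aaa$};\node at (150:1.05){$\bbb$};
\node at (210:1.05){$\ccc$};\node at (257:1.05){$\ddd$};
\node at (100:1.8){$\bbb$};\node at (140:1.8){$\ccc$};
\node at (95:2.9){$\aaa$};\node at (145:2.9){$\ddd$};
\node at (160:1.8){$\ccc$};\node at (200:1.8){$\bbb$};
\node at (155:2.9){$\ddd$};\node at (205:2.9){$\aaa$};
\node at (220:1.8){$\ccc$};\node at (260:1.8){$\bbb$};
\node at (215:2.9){$\ddd$};\node at (265:2.9){$\aaa$};
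\end{scope}}
\end{tikzpicture}
\caption{A cap. Tiling No.\,4 consists of two caps.}\label{cap}
\end{figure}

Let $P_0$ be a vertex $\aaa\bbb^2\ddd$. By the claim, its two $\bbb$'s share their $\aaa$-ended sides. This determines the two central tiles and $U_0,U_5$ in Fig.\,\ref{cap}. Recall that every vertex containing $\ccc$ is $\bbb\ccc^2$, and every vertex containing $\aaa$ or $\ddd$ has degree $4$. So $U_1$ has $\ccc$ at $P_1$. It cannot have $\ddd$ at $P_2$, so it has $\bbb$ there. Likewise $U_4$ has $\bbb$ at $P_5$. It cannot have $\ccc$ at $Q_5$, so it has $\ccc$ at $P_4$. Then $U_2$ has $\ccc$ at $P_2$, and $U_3$ has $\ccc$ at $P_4$. Each of them has $\bbb$ or $\ddd$ at $P_3=\aaa\ddd\cdots$, so both have $\bbb$. We obtain the \emph{cap} in Fig.\,\ref{cap}.

The two corners at $Q_1$ outside the cap are $\aaa\thin\aaa$. The edge between them ends at a vertex $\bbb^2\cdots=\aaa\bbb^2\ddd$, which gives a second cap, with $Q'_0=Q_1$. This cap has $\ddd\thin\ddd$ at $Q'_1$, so $Q_1'$ is $Q_0$ and not $Q_2$. Each cap supplies two of the four corners at each of its boundary vertices, so the two boundaries agree all the way round, with $Q'_j=Q_{1-j}$ (indices modulo $6$). By Lemma \ref{glue}, the two caps make up the whole tiling.
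\end{proof}

\section{Tilings with unequal numbers of $\aaa$ and $\ddd$ at some vertex}\label{unbal}

\begin{proposition}\label{reduce}
Suppose an $a^3b$-tiling with some irrational angle is not balanced. Then up to symmetry its set of vertex types is one of the following, where $k\ge3$:
\[
\{\aaa^2\bbb,\bbb\ccc\ddd^2,\ccc^k\},\qquad
\{\bbb\ddd^2,\aaa^2\bbb\ccc,\ccc^k\},\qquad
\{\bbb\ddd^2,\aaa^2\ccc^2,\bbb^k\},\qquad
\{\ddd^4,\aaa^2\ccc^2,\bbb^3\}.
\]
\end{proposition}

\begin{proof}
We will twice use the following observation. Let $0<t\le\frac23$, $\omega>2-2t$ and $\omega\ne2$. If $i\omega+mt=2$ with integers $i\ge1$ and $m\ge0$, then $i(2-2t)+mt<2$. Hence
\begin{equation}\label{obs}
(i,m)=(1,1),\qquad\text{or}\qquad (i,m)=(2,0)\ \text{ and }\ t>\tfrac12 .
\end{equation}
The two alternatives cannot both occur, as they would give $t=1$.

Fix weights as in the Weight Lemma. At most two of them are zero, and we may change all their signs. The letters $x,y,z,t$ stand for the four angles in some order.

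\subsubsection*{Case of no zero weight}
Every vertex contains weights of both signs, and no angle can appear at all $f+2$ vertices. So each sign occurs twice. Let $x,y,z,t$ have weights $p,q,-r,-s$, where $p$ is the largest absolute value and $r\ge s$. Since $p+q=r+s$, we have $p\ge r\ge s\ge q>0$.

Apply the Averaging Lemma to $n_z+n_t-n_x$. It gives a vertex with $n_z+n_t\le n_x$, and there
\[
pn_x+qn_y=rn_z+sn_t\le rn_x .
\]
This forces $p=r$, and hence $q=s$.

A vertex with $n_x+n_y\le1$ has one corner of positive weight and at least two of negative weight. It can only be $xt^j$ with $j=p/q$. Likewise, a vertex with $n_z+n_t\le1$ is $zy^j$. Both exist by the Averaging Lemma. A vertex of degree $3$ is of one of these two kinds, so $j=2$. By the Parity Lemma, $\{x,z\}=\{\bbb,\ccc\}$. So either $\aaa^2\ccc$ and $\bbb\ddd^2$ are vertices, or $\aaa^2\bbb$ and $\ccc\ddd^2$ are.

The first pair gives $2(\aaa-\ddd)=\bbb-\ccc$, contrary to Lemmas \ref{geometry} and \ref{asym}. For the second pair, \eqref{cool} reads $\sin\frac{\bbb+\ccc}2\,(\sin\frac\bbb2-\sin\frac\ccc2)=0$. Since $\bbb\ne\ccc$, we get $\bbb+\ccc=2$. The four angles then add up to $3$, contrary to \eqref{sum}.

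\subsubsection*{Case of one zero weight}
Let $x,y$ have positive weights, $z$ negative weight, and $t$ weight zero. At least two vertices do not contain $z$, and such a vertex is $t^k$. So $t\le\frac23$, and $x+y+z>2-t$ by \eqref{sum}.

\emph{Suppose $x+y+z=2$.} Then $t=\frac4f$, and two vertices $t^{f/2}$ use up all copies of $t$. The other $f$ vertices contain one $z$ each and have $3f$ corners in total. So each of them is $xyz$, $x^2z$ or $y^2z$. If all are $xyz$, then parity makes them $\aaa\bbb\ddd$ or $\aaa\ccc\ddd$, and the tiling is balanced. Hence one of $x^2z$, $y^2z$ occurs, and by counting $x$ and $y$, both do. So $x$ and $y$ have the same value, and by parity and symmetry $z=\bbb$. Now $t=\ccc$ contradicts $\aaa\ne\ddd$, and $t=\aaa$ contradicts Lemma \ref{aad} for $\bbb\ddd^2$. If $t=\ddd$, then $\aaa=\ccc$, and \eqref{cool} gives $\sin\frac\bbb2=\sin(\ddd-\frac\bbb2)$. So $\ddd=1$ or $\ddd=\bbb$. Both are impossible, since $\ddd\le\frac23$ and $\bbb,\ddd$ have different weights.

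\emph{Suppose $x+y+z\ne2$.} A vertex with $n_z+n_t\le1$ has one $z$ and no $t$. If it contained both $x$ and $y$, its weights would force it to be $xyz$. So, after exchanging $x$ and $y$ if necessary, it is $y^jz$ with $j\ge2$. The weights of $x,y,z$ are then proportional to $j-1,1,-j$, and every vertex is a product of the blocks
\[
t,\qquad y^jz,\qquad xyz,\qquad x^jz^{j-1}.
\]
(Remove factors $xyz$ until $x$ or $y$ is exhausted.) The angle sum of the last block is
\[
\omega=j(x+y+z)-2>j(2-t)-2\ge2-2t\ge t .
\]
So every block has angle sum at least $t$. The block $xyz$ is not a vertex by itself and leaves less than $t$, so it never occurs. Therefore $x$ appears only through the last block. Then $\frac43j-2<\omega\le2$, and $j=2$.

By parity at $y^2z$ and symmetry, $z=\bbb$. We have $\omega\ne2$, so by \eqref{obs} either every vertex containing $x$ is $x^2\bbb t$, or every such vertex is $x^4\bbb^2$ and $k=3$. In both cases parity gives $t=\ccc$, so $\{x,y\}=\{\aaa,\ddd\}$. By Lemma \ref{aad} for $y^2\bbb$, some vertex contains $\ccc$ together with another angle. Hence $x^2\bbb\ccc$ occurs, and we obtain the first two sets.

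\subsubsection*{Case of two zero weights}
Now two of the angles appear equally often at every vertex. They are not $\aaa,\ddd$, by assumption. They are not $\bbb,\ccc$, since parity would then make every degree even. Up to symmetry they are $\aaa$ and $y$, where $\{y,t\}=\{\bbb,\ccc\}$. Put $\eta=\aaa+y$, and write $\eta$ also for the factor $\aaa y$. Then $\eta+\ddd>2-t$.

A vertex with $n_\aaa+n_\ddd\le1$ is $t^k$, so $t\le\frac23$. Since the tiling is not balanced, parity shows that both $\eta^2\cdots$ and $\ddd^2\cdots$ are vertices. So $\eta\le1$ and $\ddd<1$, and therefore $\eta,\ddd>1-t\ge\frac13$. The remainder of a vertex $\eta\ddd\cdots$ would have angle sum in $(0,t)$. It could not contain $t$, so by parity it would contain at least two factors from $\eta,\ddd$, and exceed $\frac23$. Hence every vertex is $\eta^{2i}t^m$ or $\ddd^{2i}t^m$.

A vertex containing $\ddd$ has $i\ge2$ or $m\ge1$, so $\ddd\le1-\frac t2$. A vertex containing $\eta$, other than $\eta^2$, would likewise give $\eta\le1-\frac t2$, contrary to $\eta+\ddd>2-t$. So $y$ appears only at $\aaa^2y^2$. By \eqref{obs} with $\omega=2\ddd$, either every vertex containing $\ddd$ is $t\ddd^2$, or every such vertex is $\ddd^4$ and $k=3$. If $t=\ccc$, then Lemma \ref{aad} gives a vertex $\bbb\ccc\cdots$ or $\bbb\ddd\cdots$, although $\bbb$ appears only at $\aaa^2\bbb^2$. So $t=\bbb$, and we obtain the last two sets.
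\end{proof}

\begin{proposition}\label{angles}
A tiling as in Proposition \ref{reduce} has the vertices and angles of No.\,1, 2, 3 or 5.
\end{proposition}

\begin{proof}
Put $\eps=\frac1k$, $\theta=\frac\bbb2$ and $\tau=\frac{1+\sqrt5}2=2\cos\frac\pi5$. For $k\ge3$ we have
\begin{equation}\label{gold}
4\cos^2\eps-2\cos\eps-1<0\iff 2\cos\eps<\tau\iff k<5 .
\end{equation}
In each case we use \eqref{cool}, and the fact that $\aaa-\ddd$ and $\ccc-\bbb$ have the same sign.

\subsubsection*{Case $\{\aaa^2\bbb,\bbb\ccc\ddd^2,\ccc^k\}$}
The angles are $(1-\theta,2\theta,2\eps,1-\theta-\eps)$. From $\aaa>\ddd$ we get $\theta<\eps$. Equation \eqref{cool} is
\[
\sin(\theta+\eps)\sin\theta=\sin(2\theta+\eps)\sin\eps=\sin^2(\theta+\eps)-\sin^2\theta .
\]
So $\sin(\theta+\eps)/\sin\theta=\tau$, that is, $\cos\eps+\sin\eps\cot\theta=\tau$. Now $\theta<\eps$ means $2\cos\eps<\tau$. Hence $k=3$ and $\cot\theta=\sqrt{5/3}$, or $k=4$ and $\cot\theta=\sqrt2\,\tau-1$. These are Nos.\,1 and 2.

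\subsubsection*{Case $\{\bbb\ddd^2,\aaa^2\bbb\ccc,\ccc^k\}$}
The angles are $(1-\theta-\eps,2\theta,2\eps,1-\theta)$. From $0<\aaa<\ddd$ we get $\eps<\theta<1-\eps$. Equation \eqref{cool} is $\sin(\theta+2\eps)=2\sin\eps\cos\theta$, that is,
\[
\cos2\eps=2\sin\eps\,(1-\cos\eps)\cot\theta .
\]
Since $|\cot\theta|<\cot\eps$, we get $|\cos2\eps|<2\cos\eps\,(1-\cos\eps)$. This fails for $k=3$, where both sides are $\frac12$, and for $k\ge5$ by \eqref{gold}. For $k=4$ we get $\theta=\frac12$, and all angles are rational. So this case does not occur.

\subsubsection*{Case $\{\bbb\ddd^2,\aaa^2\ccc^2,\bbb^k\}$}
The angles are $(1-\ccc,2\eps,\ccc,1-\eps)$. Since $\sin\frac{3\ccc}2=(1+2\cos\ccc)\sin\frac\ccc2$, equation \eqref{cool} is $\cos\ccc=\cos\eps-\frac12$. So $\ccc>\eps$, which means $\aaa<\ddd$, and therefore $\ccc<\bbb$. Thus $\cos\eps-\frac12>\cos2\eps$, and $k<5$ by \eqref{gold}. For $k=3$ we get $\ccc=\frac12$, and all angles are rational. For $k=4$ we get No.\,3.

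\subsubsection*{Case $\{\ddd^4,\aaa^2\ccc^2,\bbb^3\}$}
The angles are $(1-\ccc,\frac23,\ccc,\frac12)$, and \eqref{cool} is $1+2\cos\ccc=1/\sqrt3$. This is No.\,5.
\end{proof}

\begin{proposition}\label{unique}
For each of Nos.\,1, 2, 3, 5, there is at most one tiling with the given vertices and angles, up to congruence.
\end{proposition}

\begin{proof}
The angles determine $a$ and $b$ by \eqref{area} and \eqref{im}. Write $XY\sim X'Y'$ if the edge $XY$ of a tile is the edge $X'Y'$ of its neighbour, with $X=X'$ and $Y=Y'$. No vertex contains both $\aaa$ and $\ddd$, so always $AD\sim AD$. We divide the tiles into at most two kinds, and show that the kind of a tile determines the positions and kinds of its four neighbours. One tile then determines the tiling.

\subsubsection*{Nos.\,1 and 2}
The two tiles along a $b$-edge meet at a vertex $\aaa^2\bbb$. So one of them has $AB\sim BA$ (kind I), and the other has $AB\sim BC$ (kind II). The tile supplying the $\bbb$ has $BA\sim AB$, so it is of kind I. Hence
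\[
AD_\I\sim AD_\II,\qquad AB_\I\sim BA_\I,\qquad AB_\II\sim BC_\I .
\]
The other end of the last edge contains $\bbb\thin\ccc$, so it is $\bbb\ccc\ddd^2$, where both $\bbb$ and $\ccc$ are adjacent to a $\ddd$. Thus every tile of kind I has $CD\sim DC$, and every tile of kind II has $BC\sim DC$. In the latter gluing the neighbour cannot be of kind I, so these gluings use up the edges $CD$ of all tiles of kind II. Therefore $BC_\II\sim DC_\II$ and $CD_\I\sim DC_\I$.

\subsubsection*{No.\,3}
The two tiles along a $b$-edge meet at a vertex $\bbb\ddd^2$. So one of them has $DC\sim BA$ (kind I), and the other has $DC\sim BC$ (kind II). There are eight of each kind. Every vertex containing $\aaa$ is $\aaa\thick\aaa\thin\ccc\thin\ccc\thin$, so $\aaa\thin\aaa$ never occurs, and all edges at $\bbb^4$ are $BA\sim BC$. Take a tile with $B$ at $\bbb^4$. Its corner $\ccc$ is adjacent to $\aaa$ across $CB$, hence to $\ccc$ across $CD$. So this tile is of kind II. There are eight such tiles, so they are all the tiles of kind II, and the tiles supplying $\bbb$ to $\bbb\ddd^2$ are those of kind I. Therefore
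\[
AD_\I\sim AD_\II,\qquad DC_\I\sim BA_\I,\qquad DC_\II\sim BC_\I,\qquad BA_\II\sim BC_\II .
\]

\subsubsection*{No.\,5}
The angle $\ddd$ appears only at $\ddd^4$, so $CD\sim CD$. Then at $\aaa\thick\aaa\thin\ccc\thin\ccc\thin$ the two $\ccc$'s share their $\ddd$-ended sides, and $AB\sim CB$. One kind suffices.
\end{proof}

\section{Conclusion}\label{concl}

\begin{proposition}\label{real}
The five tilings in Table \ref{tab1} exist, and in each of them $\aaa$ is irrational.
\end{proposition}

\begin{proof}
In each row, all angles are $<1$ and satisfy \eqref{sum} and \eqref{cool}, and $(\aaa-\ddd)(\ccc-\bbb)>0$. Solving \eqref{area} gives $\sin^2\frac a2\approx0.255$, $0.254$, $0.244$, $0.146$, $0.097$, which defines $a\in(0,1)$. Then $E_1=0$, and $E_2=0$ by \eqref{elim}. So the right sides of \eqref{A} and \eqref{B} are real multiples of $e^{i\sigma}$ and $e^{id}$. Their imaginary parts show that both multiples are positive. Hence \eqref{A} and \eqref{B} hold for some $b\in(0,1)$, and Lemma \ref{exist} gives the tile. The values of $a$ and $b$ given by \eqref{area} and \eqref{im} are those in Table \ref{tab1}, and $a\ne b$.

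We now list the tiles by their vertices, in the order $ABCD$. For Nos.\,1 and 2, take $j\in\mathbb Z/3$ and $j\in\mathbb Z/4$ respectively, and
\[
Q_jP_{j+1}NP_j,\qquad Q_jQ'_jP'_jP_j,\qquad Q'_jQ_jP_{j+1}P'_{j+1},\qquad Q'_jP'_jN'P'_{j+1}.
\]
For No.\,3, take $j\in\mathbb Z/4$ and
\[
P_{j+1}NP_jQ_j,\qquad P'_jQ_jP_jQ'_j,\qquad P_{j+1}Q'_{j+1}P'_jQ_j,\qquad P'_{j+1}N'P'_jQ'_{j+1}.
\]
These are drawn in Fig.\,\ref{strips}. For No.\,4, glue two copies of Fig.\,\ref{cap} by $Q'_j=Q_{1-j}$. For No.\,5, divide each face of the cube $[-1,1]^3$ into four squares, and label them by
\[
D=\pm e_j,\qquad A=D\pm e_{j+1},\qquad C=D\pm e_{j+2},\qquad B=A+C-D,
\]
where $j\in\mathbb Z/3$ and the signs are independent. In every case $b$-edges are glued to $b$-edges, and the vertices are those in Table \ref{tab1}. Lemma \ref{glue} gives the tilings.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[font=\scriptsize,lab/.style={fill=white,inner sep=1pt},scale=1.15]
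\draw (0,1)--(4,1) (0,0)--(4,0);
\foreach \x in {0,2,4}{\draw (\x,1.8)--(\x,-0.8);}
\foreach \x in {0,2}{
\draw (\x+1,1)--(\x+1,0);
\draw[line width=1.5pt] (\x,1)--(\x+1,1) (\x+1,0)--(\x+2,0);}
\foreach \j in {0,1,2}{\node[lab] at (2*\j,1){$P_{\j}$};\node[lab] at (2*\j,0){$P'_{\j}$};}
\foreach \j in {0,1}{\node[lab] at (2*\j+1,1){$Q_{\j}$};\node[lab] at (2*\j+1,0){$Q'_{\j}$};}
\node at (2,2){$N$};\node at (2,-1){$N'$};
\begin{scope}[xshift=6cm]
\draw (0,1)--(4,1) (0,0)--(4,0);
\foreach \x in {0,2,4}{\draw (\x,1.8)--(\x,0);}
\foreach \x in {0,2}{
\draw (\x+1,1)--(\x+1,-0.8);
\draw[line width=1.5pt] (\x+1,1)--(\x+2,1) (\x,0)--(\x+1,0);}
\foreach \j in {0,1,2}{\node[lab] at (2*\j,1){$P_{\j}$};\node[lab] at (2*\j,0){$Q'_{\j}$};}
\foreach \j in {0,1}{\node[lab] at (2*\j+1,1){$Q_{\j}$};\node[lab] at (2*\j+1,0){$P'_{\j}$};}
\node at (2,2){$N$};\node at (2,-1){$N'$};
\end{scope}
\end{tikzpicture}
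\caption{Part of Nos.\,1 and 2 (left) and of No.\,3 (right).}\label{strips}
\end{figure}

If $\aaa$ were rational, then $4\sin^2\aaa=2-e^{2i\aaa}-e^{-2i\aaa}$ would be an algebraic integer with all conjugates in $[0,4]$. For Nos.\,1, 2, 4, 5 its trace is $\frac32,\frac{20}3,\frac{80}{17},\frac{16}3$, respectively. For No.\,3 it has the negative conjugate $1-2\sqrt2$.
\end{proof}

\begin{proof}[Proof of the Theorem]
A balanced tiling with $\xi+\bbb=2$, or symmetrically with $\xi+\ccc=2$, is described by Propositions \ref{family} and \ref{earth}, which also give existence. Any other balanced tiling with some irrational angle is No.\,4, by Proposition \ref{four}. A tiling with some irrational angle that is not balanced is No.\,1, 2, 3 or 5, by Propositions \ref{reduce}, \ref{angles} and \ref{unique}. The sporadic tilings exist by Proposition \ref{real}.
\end{proof}

The Averaging Lemma has a geometric reading. Project the tetrahedron spanned by the four unit vectors of $\mathbb Z^4$ along the weight vector. The image is a lattice polygon without interior lattice points, since such a point would give an integer form with coefficient sum $1$ that is positive at every vertex of the tiling. Such polygons are very restricted \cite{rab}, and this is why so few weights survive in Proposition \ref{reduce}. When all angles are rational the weights need not exist, so the present argument does not shorten the classification in \cite{lw}.

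\end{document}
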